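\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Finite type and principal coefficients]{A short proof of the finite type
criterion for cluster algebras with principal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fomin and Zelevinsky conjectured that a skew-symmetrizable matrix is of finite
type exactly when its extension by principal coefficients has a finite mutation
class. Seven proved this with the help of the classification of minimal infinite
type diagrams. We give a short proof, in which the conjectured implication is
derived directly from the mutation rule, with no classification and no division
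into cases. The proof applies to every extension whose rows generate the integer
lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A cluster algebra has finite type when it has only finitely many seeds. Fomin and
Zelevinsky classified these algebras in \cite{CAII}. In \cite{CAIV} they
conjectured that finite type can be recognized from one mutation class of
rectangular matrices, the one given by principal coefficients. The conjecture was
settled by Seven \cite{S}. The purpose of this paper is to give a simpler proof.

The statement involves only matrices, so we begin by fixing notation for them. A
square integer matrix $B$ is \emph{skew-symmetrizable} if multiplying its rows by
suitable positive numbers makes it skew-symmetric. In particular $B_{i,i}=0$, and
$B_{i,j}$ and $B_{j,i}$ are either both zero or of opposite signs. Throughout,
$\tilde B$ is an $m\times n$ integer matrix, $m\geq n$, whose first $n$ rows form
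a skew-symmetrizable matrix $B$, its \emph{principal part}. Write
$[x]_+=\max\{x,0\}$. For $1\leq k\leq n$, the \emph{mutation}
$\tilde B'=\mu_k(\tilde B)$ is given by
\begin{equation}
\label{eq:mutation}
\tilde B'_{r,s}=
\begin{cases}
-\tilde B_{r,s} & \text{if $k\in\{r,s\}$,}\\
\tilde B_{r,s}+\sgn(\tilde B_{r,k})\,[\tilde B_{r,k}\tilde B_{k,s}]_+
 & \text{otherwise.}
\end{cases}
\end{equation}
The map $\mu_k$ is an involution, and it replaces the principal part $B$ by the
skew-symmetrizable matrix $\mu_k(B)$. The matrices reached from $\tilde B$ by
sequences of mutations form its \emph{mutation class}, and $\tilde B$ is of
\emph{finite mutation type} if this class is finite. As in \cite{S}, we call $B$
of \emph{finite type} if every $B'$ in its mutation class has
$|B'_{i,j}B'_{j,i}|\leq 3$ for all $i,j$, and of \emph{infinite type} otherwise.
By \cite[Theorem~1.8]{CAII}, this agrees with the notion for cluster algebras.

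\begin{theorem}[{\cite[Conjecture~4.8]{CAIV}, \cite[Theorem~1.1]{S}}]
\label{th:main}
Let $B_0$ be a skew-symmetrizable $n\times n$ matrix, and let $\tilde B_0$ be the
$2n\times n$ matrix obtained by placing the identity matrix $I_n$ below $B_0$.
Then $B_0$ is of finite type if and only if $\tilde B_0$ is of finite mutation
type.
\end{theorem}

The ``only if'' part was already known when the conjecture was made
\cite[Proposition~4.9]{CAIV}, and we quote it, as does \cite{S}. The conjecture
concerns the ``if'' part, which we prove from \eqref{eq:mutation} alone and in a
more general form. Following \cite{FWZ}, we say that $\tilde B$ has \emph{full
$\ZZ$-rank} if its rows generate $\ZZ^n$; equivalently, $L\tilde B=I_n$ for some
integer $n\times m$ matrix $L$. Clearly $\tilde B_0$ has full $\ZZ$-rank. We will
show:

\medskip
\noindent
($*$) \emph{if $\tilde B$ has full $\ZZ$-rank and is of finite mutation type,
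then $B$ is of finite type.}
\medskip

The proof in \cite{S} starts from the list of minimal infinite type diagrams
\cite{S2}. It follows a radical vector of a quasi-Cartan companion through the
mutation class of an extended Dynkin diagram \cite{S3}, checks a parity condition
against the tables of affine Cartan matrices, and treats type $\tilde C$ and the
non-affine diagrams separately. We keep two of its ideas: to mutate at two
indices $i,j$ with $|B_{i,j}B_{j,i}|\geq 4$, and to reach a contradiction by
divisibility. Finite mutation type forces a linear relation between the entries
in columns $i$ and $j$ of any other row. In the language of diagrams, this
relation is contained in \cite[Propositions~2.7 and~2.8]{S}. For
$|B_{i,j}B_{j,i}|=4$ it is part of the \emph{annulus property} in the
classification of mutation-finite rectangular matrices by Felikson and Tumarkin
\cite{FT}; see also \cite{RS} for affine type. We derive it in all cases at once
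from the fact that a bounded convex sequence on $\ZZ$ is constant. The main
simplification is then to use the relation in \emph{all} the other rows together,
including those of the principal part. This contradicts full $\ZZ$-rank, which is
a mutation invariant. So there is no need to know anything about the mutations
that produced the pair $i,j$.

Section~\ref{sec:pre} contains the two facts about mutation that we need, and
Section~\ref{sec:proof} deduces ($*$) and Theorem~\ref{th:main} from them.

\section{Preliminaries}
\label{sec:pre}

\subsection{Mutations and full $\ZZ$-rank}
The first fact is well known. Its proof is the one used in
\cite[Lemma~3.2]{BFZ} for the ordinary rank.

\begin{proposition}
\label{pr:rank}
If $\tilde B$ has full $\ZZ$-rank, then so does $\mu_k(\tilde B)$.
\end{proposition}

\begin{proof}
Checking signs gives $\sgn(x)[xy]_+=[-x]_+\,y+x\,[y]_+$ for all real $x,y$. Hence
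$\mu_k$ can be carried out in three steps. First, for each $r\neq k$, add
$[-\tilde B_{r,k}]_+$ times row $k$ to row $r$. Next, for each $s\neq k$, add
$[\tilde B_{k,s}]_+$ times column $k$ to column $s$. (Since $\tilde B_{k,k}=0$,
neither step alters row $k$ or column $k$.) Finally, negate row $k$ and column
$k$. Thus $\mu_k(\tilde B)=E\tilde BF$ with $E\in GL_m(\ZZ)$ and
$F\in GL_n(\ZZ)$. If $L$ is an integer left inverse of $\tilde B$, then
$F^{-1}LE^{-1}$ is an integer left inverse of $\mu_k(\tilde B)$.
\end{proof}

\subsection{Mutations at two indices}
The second fact is the linear relation described in the introduction. The
recurrence in its proof is the usual tropical form of the rank two exchange
relations, and rescaling by square roots is a standard device
\cite[Section~8]{CAII}.

\begin{proposition}
\label{pr:two}
Let $\tilde B$ be of finite mutation type. Suppose that $B_{i,j}=b>0$ and
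$B_{j,i}=-c<0$, with $bc\geq 4$. Then
\begin{equation}
\label{eq:relation}
\sqrt{b}\,\tilde B_{r,i}+\sqrt{c}\,\tilde B_{r,j}=0
\qquad\text{for all } r\in\{1,\dots,m\}\setminus\{i,j\}.
\end{equation}
\end{proposition}

\begin{proof}
For $t\in\ZZ$, let $(k_t,a_t)$ be $(i,b)$ if $t$ is even and $(j,c)$ if $t$ is
odd. Since mutations are involutions, the rules $M^{(0)}=\tilde B$ and
$M^{(t+1)}=\mu_{k_t}(M^{(t)})$ define matrices $M^{(t)}$ for all $t\in\ZZ$. Each
step negates the entries in positions $(i,j)$ and $(j,i)$, so
$M^{(t)}_{k_t,k_{t+1}}=a_t$.

Fix $r\neq i,j$ and put $x_t=M^{(t)}_{r,k_t}$. The step from $M^{(t-1)}$ to
$M^{(t)}$ negates column $k_{t-1}=k_{t+1}$, so $M^{(t)}_{r,k_{t+1}}=-x_{t-1}$.
Applying \eqref{eq:mutation} to this entry gives
\[
x_{t+1}=-x_{t-1}+a_t[x_t]_+ .
\]
Now put $z_t=\sqrt{a_t}\,x_t$. As $a_{t-1}=a_{t+1}$ and $a_ta_{t+1}=bc$, we get
\begin{equation}
\label{eq:convex}
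z_{t-1}+z_{t+1}=\sqrt{bc}\,[z_t]_+\geq 2z_t \qquad\text{for all } t\in\ZZ.
\end{equation}
The mutation class is finite, so the sequence $(z_t)$ attains a maximum. By
\eqref{eq:convex}, if the maximum is attained at $t$, then it is also attained at
$t-1$ and $t+1$. Hence the sequence is constant. Since
$z_0=\sqrt{b}\,\tilde B_{r,i}$ and $z_{-1}=-\sqrt{c}\,\tilde B_{r,j}$, this gives
\eqref{eq:relation}.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of $(*)$]
Let $\tilde B$ have full $\ZZ$-rank and be of finite mutation type, and suppose
that $B$ is of infinite type. By Proposition~\ref{pr:rank}, both hypotheses on
$\tilde B$ hold throughout its mutation class. So we may assume that $B_{i,j}=b$
and $B_{j,i}=-c$ for some $i,j$, where $b$ and $c$ are positive integers with
$bc\geq 4$.

Let $v\in\RR^m$ be $\sqrt{b}$ times column $i$ of $\tilde B$ plus $\sqrt{c}$
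times column $j$. Then $v_i=b\sqrt{c}$ and $v_j=-c\sqrt{b}$, and all other
coordinates of $v$ vanish by Proposition~\ref{pr:two}. Take an integer matrix $L$
with $L\tilde B=I_n$. Coordinates $i$ and $j$ of $Lv$ are then $\sqrt b$ and
$\sqrt c$, that is,
\[
\sqrt{b}=L_{i,i}\,b\sqrt{c}-L_{i,j}\,c\sqrt{b},
\qquad
\sqrt{c}=L_{j,i}\,b\sqrt{c}-L_{j,j}\,c\sqrt{b}.
\]
Divide these equations by $\sqrt b$ and $\sqrt c$ respectively, isolate the term
containing $\sqrt{bc}$, and square:
\[
(1+cL_{i,j})^2=bc\,L_{i,i}^2,
\qquad
(1-bL_{j,i})^2=bc\,L_{j,j}^2.
\]
The first equation shows that $c$ divides $1$, and the second that $b$ divides
$1$. This contradicts $bc\geq 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The rows of $\tilde B_0$ include the standard basis of $\ZZ^n$, so the ``if''
part is a case of ($*$).

For the ``only if'' part we recall the argument of Fomin and Zelevinsky. By
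\cite[Theorem~1.8, (iii)$\Rightarrow$(i)]{CAII}, a cluster algebra with arbitrary
coefficients has finitely many seeds if the exchange matrix $B$ of each seed
satisfies $|B_{i,j}B_{j,i}|\leq 3$ for all $i,j$. When $B_0$ is of finite type,
this applies to the cluster algebra defined by $\tilde B_0$. Every matrix in the
mutation class of $\tilde B_0$ comes from a seed of this algebra, and the seed
determines the matrix up to a permutation of the indices $1,\dots,n$
\cite[Section~2]{CAIV}. Hence the class is finite.
\end{proof}

\begin{remark}
Full $\ZZ$-rank cannot be weakened to rank $n$ in ($*$). The matrix $\tilde B$
with rows $(0,2)$, $(-2,0)$, $(1,-1)$ has rank $2$ and mutation class
$\{\tilde B,-\tilde B\}$, but its principal part is of infinite type.
\end{remark}

\begin{remark}
For principal coefficients, \eqref{eq:relation} also contradicts the fact that
the lower $n\times n$ block has determinant $\pm1$ throughout the mutation class.
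That fact is deduced in \cite{NZ} from the sign-coherence of $c$-vectors, a deep
theorem proved in general in \cite{GHKK}. Working with all the rows of $\tilde B$
lets us use the elementary Proposition~\ref{pr:rank} instead.
\end{remark}

\end{document}
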